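\documentclass[english]{article}
\usepackage{amsmath,amsthm,amssymb,babel}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}

\def\eq#1{(\ref{#1})}
\def\phi{\varphi}
\def\RR{{\mathbb R}}
\def\di{\displaystyle}
\def\wto{\rightharpoonup}

\title{\sc A short proof of the Mih\u ailescu--R\u adulescu--Repov\v s theorem
on a non-homogeneous eigenvalue problem with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip16pt \maketitle

\noindent{\small{\sc Abstract}. Mih\u ailescu, R\u adulescu and Repov\v s proved
that, for a non-homogeneous problem with an indefinite potential in an
Orlicz-Sobolev space, the Rayleigh quotient attains its infimum and every number
from this infimum upwards is an eigenvalue. We derive their theorem from a single
estimate: the lower order terms are bounded by every power of the gradient energy
whose exponent is close to $1$. Two of their hypotheses turn out to be unnecessary.
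Their results on the optimization of the potential follow in a few lines, and so
does the fact that the infimum is never the lowest eigenvalue.}

\section{Introduction and preliminary results}

Let $\Omega\subset\RR^N$, $N\geq 3$, be a smooth bounded domain. For $i=1,2$, let
$\phi_i$ be an odd, increasing homeomorphism of $\RR$, and write
$\phi_i(t)=a_i(|t|)t$ for $t\neq0$. Given continuous exponents
$q_1,q_2,m:\overline\Omega\to(1,\infty)$, a potential $V$ and a parameter
$\lambda\in\RR$, we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-{\rm div}\big((a_1(|\nabla u|)+a_2(|\nabla u|))\nabla u\big)+V(x)|u|^{m(x)-2}u&\\
\qquad\qquad=\lambda\big(|u|^{q_1(x)-2}+|u|^{q_2(x)-2}\big)u&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega .
\end{array}\right.
\end{equation}
Mih\u ailescu, R\u adulescu and Repov\v s \cite{MRR} showed that \eq{P} has a
half-line of eigenvalues. The case $V=0$, $q_1=q_2$ had been treated in \cite{AA},
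and its analogue for variable exponent operators in \cite{MR}. Results of the same
type for other operators can be found in \cite{BCCR,CRR,U}. The paper \cite{MRR}
also optimizes over the potential, as was done for homogeneous operators in
\cite{AH,BD}. Our purpose is to give a simpler proof of the results of \cite{MRR}.

We first describe the function spaces and the textbook facts that will be used.
The letter $C$ denotes positive constants. Set
$$\Phi_i(t)=\int_0^t\phi_i(y)\;dy,\qquad
(\phi_i)_0=\inf_{t>0}\frac{t\phi_i(t)}{\Phi_i(t)},\qquad
(\phi_i)^0=\sup_{t>0}\frac{t\phi_i(t)}{\Phi_i(t)},$$
and suppose that $1<(\phi_i)_0\leq(\phi_i)^0<\infty$. Logarithmic differentiation
shows that, on $(0,\infty)$,
\begin{equation}\label{mono}
\Phi_i(t)/t^{(\phi_i)_0}\ \mbox{ is nondecreasing and }\
\Phi_i(t)/t^{(\phi_i)^0}\ \mbox{ is nonincreasing.}
\end{equation}
The Orlicz space $L_{\Phi_1}(\Omega)$ consists of the measurable functions $w$ with
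$$\|w\|_{\Phi_1}:=\inf\left\{k>0;\ \int_\Omega\Phi_1(|w|/k)\;dx\leq1\right\}<\infty .$$
We work in the Orlicz-Sobolev space $X=W_0^1L_{\Phi_1}(\Omega)$, which is the
completion of $C_0^\infty(\Omega)$ for the norm $\|u\|=\|\,|\nabla u|\,\|_{\Phi_1}$
(see \cite[Lemma 5.7]{G}). The inequalities $1<(\phi_1)_0\leq(\phi_1)^0<\infty$
mean that $\Phi_1$ and its complementary function satisfy the $\Delta_2$-condition.
Consequently $X$ is reflexive, and $\Phi_1(|\nabla u|)$ is integrable for every
$u\in X$ (see \cite[Chapter VIII]{A} and \cite{RR}).

We write $|\cdot|_\sigma$ for the norm of $L^\sigma(\Omega)$, $\sigma'$ for the
conjugate exponent, and $\tau^\star=N\tau/(N-\tau)$. If $1<\tau<N$ and
$1\leq\sigma<\tau^\star$, then $|u|_\sigma\leq C|\nabla u|_\tau$ on
$W_0^{1,\tau}(\Omega)$, and the embedding of this space in $L^\sigma(\Omega)$ is
compact (Sobolev, Rellich-Kondrachov).

For a continuous function $h:\overline\Omega\to(1,\infty)$, let $h^-$ and $h^+$ be
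its minimum and its maximum. The variable exponent space $L^{h(x)}(\Omega)$ has
the norm
$$|w|_{h(x)}=\inf\left\{k>0;\ \int_\Omega|w/k|^{h(x)}\;dx\leq1\right\}.$$
It is reflexive and embeds continuously in $L^{h^-}(\Omega)$ (see \cite{KR}).

Our assumptions on problem \eq{P} are
\begin{equation}\label{H1}
1<(\phi_2)_0\leq(\phi_2)^0<q_2^-\leq q_2^+\leq m^-\leq m^+\leq q_1^-\leq q_1^+
<(\phi_1)_0\leq(\phi_1)^0<N
\end{equation}
and
\begin{equation}\label{H2}
V\in L^{r(x)}(\Omega),\quad\mbox{where }r\in C(\overline\Omega)\mbox{ and }
r(x)>N/m^-\mbox{ on }\overline\Omega .
\end{equation}
In \cite{MRR} it is assumed in addition that $q_1^+<[(\phi_2)_0]^\star$ and that
the functions $t\mapsto\Phi_i(\sqrt t)$ are convex. We need neither condition.

The proofs in \cite{MR,MRR,CRR} share one scheme. The Rayleigh quotient is shown to
blow up as $\|u\|\to\infty$ and, by a second estimate, as $\|u\|\to0$. To rule out
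a weakly null minimizing sequence, one proves that it would converge strongly.
The larger eigenvalues come from a further coercivity argument. In \cite{MRR},
where the potential is unbounded, one also needs an interpolation inequality
obtained by contradiction, a second Orlicz-Sobolev space, and a preliminary lower
bound for the quotient.

We also use the direct method, but we compare the lower order terms with the
gradient energy $J_0$ itself, instead of with a norm. They are at most
$CJ_0^{\,\theta}$ for all $\theta$ near $1$, {\it on both sides of} $1$.
Wherever the quotient is bounded above we therefore have
$J_0\leq CJ_0^{1\pm\delta}$, which keeps $J_0$ away from both $0$ and $\infty$.
This observation replaces all the steps listed above. It is uniform for bounded
sets of potentials, so it settles the optimization problem as well.

\section{The main results}

For $u\in X$, put
$$J_0(u)=\int_\Omega\big(\Phi_1(|\nabla u|)+\Phi_2(|\nabla u|)\big)\;dx,\qquad
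J_V(u)=J_0(u)+\int_\Omega\frac{V(x)}{m(x)}|u|^{m(x)}\;dx,$$
$$I(u)=\int_\Omega\left(\frac{|u|^{q_1(x)}}{q_1(x)}+\frac{|u|^{q_2(x)}}{q_2(x)}\right)dx .$$
A real number $\lambda$ is an {\it eigenvalue} of problem \eq{P}, with
{\it eigenfunction} $u\in X\setminus\{0\}$, if
\begin{multline}\label{weak}
\int_\Omega\big(a_1(|\nabla u|)+a_2(|\nabla u|)\big)\nabla u\cdot\nabla v\;dx
+\int_\Omega V(x)|u|^{m(x)-2}uv\;dx\\
=\lambda\int_\Omega\big(|u|^{q_1(x)-2}+|u|^{q_2(x)-2}\big)uv\;dx
\qquad\mbox{for all }v\in X .
\end{multline}
Following \cite{MRR}, define
$$A(V)=\inf_{u\in X\setminus\{0\}}\frac{J_V(u)}{I(u)}$$
and
$$B(V)=\inf_{u\in X\setminus\{0\}}
\frac{\di\int_\Omega\big(a_1(|\nabla u|)+a_2(|\nabla u|)\big)|\nabla u|^2\;dx
+\int_\Omega V(x)|u|^{m(x)}\;dx}
{\di\int_\Omega\big(|u|^{q_1(x)}+|u|^{q_2(x)}\big)\;dx}\,.$$

The first statement is the main theorem of \cite{MRR}, without the two additional
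hypotheses.

\begin{teo}\label{t1}
Suppose that \eq{H1} and \eq{H2} hold. Then $-\infty<B(V)\leq A(V)<\infty$, and the
infimum $A(V)$ is attained at some $u_V\in X\setminus\{0\}$, which is an
eigenfunction for $\lambda=A(V)$. Every $\lambda\geq A(V)$ is an eigenvalue of
problem \eq{P}, and no $\lambda<B(V)$ is an eigenvalue.
\end{teo}

The next two statements contain Theorems 2 and 3 of \cite{MRR}.

\begin{teo}\label{t2}
Under the same hypotheses on the exponents, $A$ attains its minimum on every
nonempty, bounded, closed and convex set $S\subset L^{r(x)}(\Omega)$.
\end{teo}

In particular, we may set $A_\star(R)=\min\{A(V);\ |V|_{r(x)}\leq R\}$ for $R\geq0$.

\begin{teo}\label{t3}
a) The function $A_\star$ is concave and strictly decreasing, and
$A_\star(R)\to-\infty$ as $R\to\infty$.

\noindent b) It is continuous on $[0,\infty)$.
\end{teo}

Finally, it is asked in \cite[Section 1]{MRR} whether $A(V)$ is the lowest
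eigenvalue. The same method gives the answer.

\begin{teo}\label{t4}
Suppose that \eq{H1} and \eq{H2} hold. Then there is $\epsilon>0$ such that every
$\lambda>A(V)-\epsilon$ is an eigenvalue of problem \eq{P}. In particular,
$B(V)<A(V)$.
\end{teo}

\section{Proof of Theorem \ref{t1}}

Write $s=(\phi_2)^0$ and $p=(\phi_1)_0$, so that $1<s<p<N$. By \eq{mono} we have
$\Phi_2(t)\geq\Phi_2(1)t^s$ for $0\leq t\leq1$ and $\Phi_1(t)\geq\Phi_1(1)t^p$ for
$t\geq1$. Hence
\begin{equation}\label{grad}
\int_\Omega|\nabla u|^\tau\;dx\leq CJ_0(u)\qquad
\mbox{for all }\tau\in[s,p]\mbox{ and }u\in X .
\end{equation}
Since $\Phi_2(t)\leq\Phi_2(1)t^s$ for $t\geq1$, we also have
$t^p+\Phi_2(t)\leq C(1+\Phi_1(t))$ for all $t\geq0$. Thus $J_0$ is finite on $X$,
and $X$ embeds continuously in $W_0^{1,p}(\Omega)$. The functional $J_0$ is convex
and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower
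semicontinuous. The convexity of $\Phi_1$ also gives $\|u\|\leq\max\{1,J_0(u)\}$.

The first lemma treats the three lower order terms together.

\begin{lemma}\label{l1}
Let $h\in C(\overline\Omega)$ satisfy $s<h^-\leq h^+<p$, and let $N/h^-<\rho<\infty$.

\noindent a) For every $\theta$ sufficiently close to $1$ there is $C>0$ such that
$$\int_\Omega|W|\,|u|^{h(x)}\;dx\leq C\,|W|_\rho\,J_0(u)^\theta\qquad
\mbox{for all }W\in L^\rho(\Omega),\ u\in X .$$
b) If $W_n\wto W$ in $L^\rho(\Omega)$ and $u_n\wto u$ in $X$, then
$\int_\Omega W_n|u_n|^{h(x)}\,dx\to\int_\Omega W|u|^{h(x)}\,dx$.
\end{lemma}

\begin{proof}
a) Let $\gamma\in\{h^-,h^+\}$. The condition $\rho>N/\gamma$ is equivalent to
$\gamma\rho'<\gamma^\star$. So the strict inequalities
$$s<\tau<p,\qquad\gamma\rho'<\tau^\star$$
hold for $\tau=\gamma$, and hence for $\tau=\gamma/\theta$ when $\theta$ is close
to $1$. For this $\tau$, the inequalities of H\"older and Sobolev and relation
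\eq{grad} give
$$\int_\Omega|W|\,|u|^\gamma\;dx\leq|W|_\rho\,|u|_{\gamma\rho'}^\gamma
\leq C|W|_\rho\,|\nabla u|_\tau^\gamma\leq C|W|_\rho\,J_0(u)^\theta .$$
It remains to use $|u|^{h(x)}\leq|u|^{h^-}+|u|^{h^+}$.

b) Since $h^+\rho'<(h^+)^\star<p^\star$, the Rellich-Kondrachov theorem gives
$u_n\to u$ in $L^{h^+\rho'}(\Omega)$. Every subsequence then has a further
subsequence which converges a.e.\ and is dominated by a function in that space.
As $|t|^{h(x)}\leq1+|t|^{h^+}$, dominated convergence yields
$|u_n|^{h(x)}\to|u|^{h(x)}$ strongly in $L^{\rho'}(\Omega)$. Pairing with
$W_n\wto W$ proves the claim.
\end{proof}

We apply Lemma \ref{l1} with $(h,W,\rho)=(m,V/m,r^-)$ and with
$(h,W,\rho)=(q_i,1/q_i,N)$, $i=1,2$. These choices are admissible by \eq{H1} and
\eq{H2}, and $V\mapsto V/m$ is a bounded linear map from $L^{r(x)}(\Omega)$ to
$L^{r^-}(\Omega)$. In particular, $J_V$ and $I$ are finite on $X$.

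\begin{lemma}\label{l2}
Let $\mu\in\RR$, let $V_n\wto V$ in $L^{r(x)}(\Omega)$, and let
$u_n\in X\setminus\{0\}$ satisfy $J_{V_n}(u_n)\leq\mu I(u_n)$. Then there is
$u\in X\setminus\{0\}$ such that, along a subsequence,
$$I(u_n)\to I(u)>0\qquad\mbox{and}\qquad
J_V(u)\leq\liminf_{n\to\infty}J_{V_n}(u_n).$$
\end{lemma}

\begin{proof}
The sequence $(V_n)$ is bounded. By Lemma \ref{l1} a), for a small $\delta>0$ and
both choices of sign,
\begin{equation}\label{key}
0<J_0(u_n)\leq\mu I(u_n)-\int_\Omega\frac{V_n(x)}{m(x)}|u_n|^{m(x)}\;dx
\leq CJ_0(u_n)^{1\pm\delta},
\end{equation}
with $C$ independent of $n$. Dividing by $J_0(u_n)$, we find
$$1/C\leq J_0(u_n)^\delta\leq C .$$
By the upper bound, $(u_n)$ is bounded in $X$, so $u_n\wto u$ along a subsequence.
By Lemma \ref{l1} b), the difference in \eq{key} tends to
$\mu I(u)-\int_\Omega(V/m)|u|^{m(x)}\,dx$. By the lower bound this limit is
positive, so $u\neq0$. The remaining assertions follow from Lemma \ref{l1} b) and
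the weak lower semicontinuity of $J_0$.
\end{proof}

Set $T_\lambda=J_V-\lambda I$. For $u,v\in X$, the functions $J_V(u+tv)$ and
$I(u+tv)$ may be differentiated at $t=0$ under the integral sign. Indeed, each
integrand has the form $w(x)f(x,t)$, where $f\geq0$ is convex and $C^1$ in $t$.
For $0<|t|\leq1$ its difference quotients are thus dominated by the integrable
function $|w(x)|(f(x,1)+f(x,-1))$. Therefore \eq{weak} says exactly that
\begin{equation}\label{crit}
\frac{d}{dt}\,T_\lambda(u+tv)\Big|_{t=0}=0\qquad\mbox{for all }v\in X .
\end{equation}
In particular, a nonzero minimizer of $T_\lambda$ is an eigenfunction.

We can now prove the theorem, using Lemma \ref{l2} with $V_n=V$.

First, choose $u_n\neq0$ with $J_V(u_n)/I(u_n)\to A(V)\in[-\infty,\infty)$. These
quotients are bounded above, so Lemma \ref{l2} gives $u_V\neq0$ with
$J_V(u_V)/I(u_V)\leq A(V)$. Hence $A(V)$ is finite and is attained at $u_V$. Since
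$T_{A(V)}\geq0=T_{A(V)}(u_V)$ on $X$, the function $u_V$ is an eigenfunction for
$A(V)$.

Next, let $\lambda>A(V)$. Then $T_\lambda(u_V)<0$, so $T_\lambda$ has a minimizing
sequence $(u_n)$ with $T_\lambda(u_n)<0$. Lemma \ref{l2} with $\mu=\lambda$ gives
$u\neq0$ with $T_\lambda(u)\leq\inf_XT_\lambda$. Hence $\lambda$ is an eigenvalue.

Finally, taking $v=u$ in \eq{weak} shows that every eigenvalue is at least $B(V)$.
In particular $B(V)\leq A(V)$. Since $t\phi_i(t)\geq\Phi_i(t)$, the numerator in
the definition of $B(V)$ is at least $J_{mV}(u)\geq-|A(mV)|\,I(u)$, while the
denominator is at least $I(u)$. Thus $B(V)\geq-|A(mV)|>-\infty$, and Theorem
\ref{t1} is proved. \qed

\medskip
\noindent{\bf Remark 1.} Bounding intermediate powers of $|\nabla u|$ by the energy,
and $|u|^{h(x)}$ by two constant powers, are devices taken from
\cite[proof of Theorem 1, Step 1]{MR} and \cite{MRR}. In \cite{MR} they give the
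analogue of Lemma \ref{l1} a) for $W=1$ and $\theta=1$. The simplification comes
from letting $\theta$ vary. A convergence of the type in Lemma \ref{l1} b) is also
used in \cite[Section 4]{MRR}.

\section{Proof of Theorem \ref{t2}}

We minimize in both variables at once. Choose $V_n\in S$ and
$u_n\in X\setminus\{0\}$ such that $J_{V_n}(u_n)/I(u_n)\to\inf_SA$. A bounded,
closed and convex subset of a reflexive space is weakly sequentially compact, so we
may assume that $V_n\wto V_\star\in S$. Lemma \ref{l2} gives $u\neq0$ with
$$A(V_\star)\leq\frac{J_{V_\star}(u)}{I(u)}\leq\inf_SA ,$$
so $V_\star$ is a minimizer. \qed

\section{Proof of Theorem \ref{t3}}

a) We have
$$A_\star(R)=\inf\left\{\frac{J_{RW}(u)}{I(u)};\ |W|_{r(x)}\leq1,\
u\in X\setminus\{0\}\right\}.$$
Each quotient is affine in $R$, so $A_\star$ is concave. It is finite by Theorems
\ref{t1} and \ref{t2}. Take for $W$ the negative constant of norm $1$, and for $u$
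a function $u_0$ at which $A(0)$ is attained. This gives $\kappa>0$ such that
$$A_\star(R)\leq A_\star(0)-\kappa R\qquad\mbox{for all }R\geq0 .$$
So all chords of $A_\star$ starting at $0$ have slope at most $-\kappa$. By
concavity the same holds for every chord, which proves a).

b) A finite concave function on $[0,\infty)$ is continuous on $(0,\infty)$.
Continuity at $0$ follows from
$(1-R)A_\star(0)+RA_\star(1)\leq A_\star(R)\leq A_\star(0)$, valid for
$0\leq R\leq1$. \qed

\medskip
\noindent{\bf Remark 2.} Concavity with respect to the potential is a familiar tool
for homogeneous operators; see, e.g., \cite{BD,GGG}. It also yields the statements
on maxima that are announced in \cite[Section 2]{MRR}. As an infimum of continuous
affine functions of $V$, the function $A$ is concave and weakly upper
semicontinuous, so it attains its maximum on $S$. The function
$A^\star(R)=\max\{A(V);\ |V|_{r(x)}\leq R\}$ is then concave. Testing with $u_0$
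gives $A(0)\leq A^\star(R)\leq A(0)+CR$, so $A^\star$ is continuous on
$[0,\infty)$. It is strictly increasing, because testing with $u_{V+c}$ gives
$A(V)<A(V+c)$ for every constant $c>0$.

\section{Proof of Theorem \ref{t4}}

We show that $T_\lambda$ keeps a nonzero local minimizer for $\lambda$ slightly
below $A(V)$. For equations built from homogeneous operators, such persistence
beyond the zero energy threshold is known; see Silva \cite{S}.

Put $\mu=A(V)+1$ and
$$K=\{u\in X\setminus\{0\};\ J_V(u)\leq\mu I(u)\}.$$
Then $u_V\in K$, and $\eta:=\inf_KI$ is positive by Lemma \ref{l2}. Let
$\epsilon=\eta/I(u_V)$. In view of Theorem \ref{t1}, it suffices to consider
$A(V)-\epsilon<\lambda<A(V)$.

Lemma \ref{l2}, applied to a minimizing sequence, shows that $T_\lambda$ attains its
infimum over $K$ at some $u\in K$. We have
$$J_V(u)-\lambda I(u)\leq T_\lambda(u_V)=(A(V)-\lambda)I(u_V)<\eta\leq I(u),$$
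and so $J_V(u)<(\lambda+1)I(u)<\mu I(u)$. Hence, for each $v\in X$, the function
$u+tv$ lies in $K$ when $|t|$ is small. Relation \eq{crit} follows, and $\lambda$ is
an eigenvalue. By Theorem \ref{t1} we conclude that $B(V)\leq A(V)-\epsilon$. \qed

\end{document}
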